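\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\FCb}{\mathcal{F}C_b^1(E)}
\newcommand{\Wmin}{W^{1,2}_{\min}(\nu)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sW}{\mathsf{W}_2}

\title{Dirichlet spaces of log-concave measures\\ in infinite dimensions}
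\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when smooth cylindrical functions are dense in the canonical $(1,2)$-Sobolev space of a log-concave measure in infinite dimensions. No Gaussian reference density is assumed. The necessary and sufficient condition is a zero--one law for the measure conditioned on a noisy observation, and for measures on a Hilbert space it reduces to ergodicity. We prove that it holds for every translation-invariant log-concave field on $\Z^d$ that has finite Fisher information or is a nondegenerate Markov field. We also prove that the associated diffusion is a pathwise unique strong solution. This applies in particular to the reflecting Ornstein--Uhlenbeck process on any convex set of positive measure.
\end{abstract}

\section{Introduction}
A log-concave probability density on $\R^n$ has only one natural Sobolev space of order one. Indeed, if a function and its weak gradient in the interior of the support are square integrable, then the function is a limit of smooth functions on $\R^n$ in the Sobolev norm. For this reason, inequalities proved for smooth functions hold for all Sobolev functions, and there is no ambiguity about the diffusion process attached to the density.

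This paper is concerned with the same question in infinite dimensions. Let $(E,H,\mu)$ be an abstract Wiener space, $K$ a dense subspace of $H$ of countable dimension, and $\nu$ a Borel probability measure on $E$. The space $H$ fixes the length of gradients and $K$ fixes the directions of differentiation. The measure $\nu$ may well be singular to $\mu$. We call $\nu$ \emph{$K$-admissible} if its conditional measures on the cosets of each finite-dimensional subspace of $K$ have densities, and \emph{$K$-log-concave} if these densities are log-concave. Weak differentiation along $K$ then defines the canonical Dirichlet space $W^{1,2}(\nu)$; see Section~2. The problem is to decide whether
\begin{equation}\label{eq:property}
\text{the space $\FCb$ of smooth cylindrical functions is dense in $W^{1,2}(\nu)$,}
\end{equation}
that is, whether the canonical and the minimal domains agree. For measures with square integrable logarithmic derivatives, this is the Markov uniqueness problem \cite{AKR90,Eb}. Our starting point is the following result of Hino, which refines \cite{Hi03}.

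\begin{thm}[{\cite[Theorem~1.2]{Hi11}}]\label{th:before}
Let $K\subset E^*$, and let $\nu$ be the normalized restriction of $\mu$ to an $H$-convex and $H$-open set of positive measure. Then \eqref{eq:property} holds.
\end{thm}

The other positive results that we know of also depend on a specific description of the measure. They concern Sobolev weights on Wiener space \cite{RZ94}, Gibbs measures under quantitative conditions on the interaction \cite{AKR95,Eb}, and particular particle systems and quantum fields \cite{KOT21,Na26}. Extension operators give another approach to \eqref{eq:property}. They exist for Hilbert balls \cite{WZZ26}, but not for all convex sets \cite{BPS14}. Moreover, convexity alone cannot imply \eqref{eq:property}, because Eberle \cite{Eb} found Gaussian counterexamples. Thus, although the minimal domain has a general theory for log-concave measures \cite{ASZ09}, it was not known, to our knowledge, for which of these measures it is the canonical one. Admissibility, which is needed to pose the question, is not automatic \cite[Theorem~4.1]{Cl26}.

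We give a necessary and sufficient condition. A probability measure on $E$ is called \emph{$K$-ergodic} if every Borel set $A$ with $A+K=A$ has measure $0$ or $1$. Let $x$ and $g$ be independent, with laws $\nu$ and $\mu$. For $t>0$, consider the zero--one law
\begin{equation}\tag{$\mathrm{Z}_t$}
\text{almost every conditional law of $x$ given $\sqrt t\,x+g$ is $K$-ergodic.}
\end{equation}

\begin{thm}\label{th:main}
Let $\nu$ be log-concave and $K$-admissible. Then the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Property \eqref{eq:property} holds.
\item[\textup{(b)}] $(\mathrm Z_t)$ holds for every $t>0$.
\item[\textup{(c)}] $(\mathrm Z_t)$ holds for an unbounded set of $t$.
\end{enumerate}
The implication \textup{(c)}$\Rightarrow$\textup{(a)} is valid for every $K$-log-concave $\nu$.
\end{thm}

The criterion involves only null sets, which makes it easy to apply.

\begin{cor}\label{cor:main}
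Let $\nu$ be log-concave and $K$-admissible.
\begin{enumerate}
\item If $\nu(H)=1$, then \eqref{eq:property} holds if and only if $\nu$ is $K$-ergodic.
\item If $\nu$ is centered Gaussian with Cameron--Martin space $H_\nu$, then \eqref{eq:property} holds if and only if $K$ is dense in $H\cap H_\nu$ for the sum of the two norms.
\item If \eqref{eq:property} holds for $\nu$, then it holds for every $K$-log-concave probability measure $\nu'\ll\nu$. In particular, it holds for the normalized restriction of $\nu$ to any $H$-convex set of positive measure.
\end{enumerate}
\end{cor}

Theorem~\ref{th:before} is the case $\nu=\mu$ of (ii) and (iii), with $H$-openness no longer needed. It is known that $K$-ergodicity corresponds to irreducibility of the canonical form \cite{AKR97}. Part (i) says that, for log-concave measures on a Hilbert space, a nonconstant function with zero weak gradient is the \emph{only} obstruction to \eqref{eq:property}.

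Our second theorem concerns infinite-volume measures, which are typically singular to all Gaussian measures. Take $H=\ell^2(\Z^d)$ and let $K$ be the space of finitely supported sequences. Let $E$ be a space of real fields on $\Z^d$, or of such fields modulo additive constants. The precise definitions are in Section~4.

\begin{thm}\label{th:lattice}
Let $\nu$ be a translation-invariant log-concave measure on $E$. Then \eqref{eq:property} holds in each of the following cases.
\begin{enumerate}
\item The logarithmic derivative of $\nu$ at one site exists and belongs to $L^2(\nu)$.
\item $\nu$ is $K$-admissible and is a Markov field of finite range.
\end{enumerate}
\end{thm}

In (i), nothing is assumed about the range or the growth of the interaction, and the hypothesis is just what is needed to define the generator on cylindrical functions. In (ii), there is no smoothness assumption, and infinitely many hard constraints are allowed.

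The third theorem concerns the diffusion associated with the minimal domain. Formally, it solves
\begin{equation}\label{eq:sde}
dX_t=D\log\nu(X_t)\,dt+\sqrt2\,dW_t ,
\end{equation}
where $W$ is a cylindrical Brownian motion on $H$ and the drift includes any reflection at the boundary of the support. Dirichlet forms construct $X$ only in law \cite{AR91,ASZ09}. Pathwise results have required additional structure, such as a comparison principle \cite{NP92} or a regular boundary \cite{RZZ12}. The notion of stationary solution used below is given in Definition~\ref{def:solution}.

\begin{thm}\label{th:strong}
Let $\nu$ be log-concave and $K$-admissible. For each $t\ge0$ there is a measurable map $\Xi_t$ such that every stationary solution $(X,W)$ of \eqref{eq:sde} satisfies $X_t=\Xi_t(X_0,W|_{[0,t]})$ a.s. In particular, the diffusion associated with the minimal domain is a strong solution, and stationary solutions are pathwise unique.
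\end{thm}

In finite dimensions, \eqref{eq:property} is proved by dilating toward an interior point and then mollifying. In infinite dimensions, both operations may change the measure class. The proof of Theorem~\ref{th:before} therefore works on finite-dimensional sections, and it needs the Gaussian measure to put them together. We instead replace $f(x)$ by its best prediction from the observation $\sqrt t\,x+g$, and then average over $g$. The resulting function always lies in the minimal domain, and its energy is controlled by the prediction error. The zero--one law is exactly what allows this error to be estimated on finite-dimensional sections.

Conditioning on a Gaussian observation is Eldan's stochastic localization \cite{El13}, in the form given in \cite{EM22}. The corresponding averaging operators have been used in finite dimensions in \cite{KP23,LST21}. Tail $\sigma$-fields play a central role in the uniqueness theory for particle systems in \cite{OT20,KOT21}, and displacement convexity was used to prove uniqueness of an infinite-volume state in \cite{EHL21}. The proof of Theorem~\ref{th:strong} uses the chaos expansion of Veretennikov and Krylov \cite{VK76}; see also \cite{LR02,Kr21}.

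Section~2 contains the definitions and some preliminary facts. Theorem~\ref{th:main} and its corollary are proved in Section~3, Theorem~\ref{th:lattice} in Section~4, and Theorem~\ref{th:strong} in Section~5. Section~6 gives examples and further comments.

\section{Framework and preliminary propositions}
Throughout, $E$ is a separable real Banach space and $\mu$ is a centered Gaussian measure on $E$ whose Cameron--Martin space $H$ is infinite-dimensional and dense in $E$. We identify $E^*\subset H\subset E$, and write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the inner product and norm of $H$. For $h\in H$, the Wiener integral $\la h,g\ra$ is defined for $\mu$-a.e.\ $g$. The space $\FCb$ consists of the functions $\varphi(l_1(x),\dots,l_m(x))$ with $l_i\in E^*$ and $\varphi\in C_b^1(\R^m)$. The gradient of such a function is $\sum_i(\partial_i\varphi)\,l_i\in H$.

A measure on $E$ is log-concave if its images under all continuous linear maps to Euclidean spaces are log-concave. A log-concave measure on $\R^m$ has a log-concave density on the affine hull of its support, and log-concavity is preserved by weak limits \cite{Bor74}. We say that a probability density on $\R^m$ is \emph{$t$-log-concave} if it is the product of $e^{-t|u|^2/2}$ and a log-concave function. We denote the quadratic Wasserstein distance by $\sW$. The following facts are standard; see \cite{BL76} and \cite[Lemma~2.4.13 and Sections~9.4, 10.4]{AGS}.

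\begin{prop}\label{prop:finite}
Let $t>0$.
\begin{enumerate}
\item Marginals of $t$-log-concave densities are $t$-log-concave. So are weak limits, provided that they have a density.
\item Let $\rho$ be $t$-log-concave and let $O$ be the interior of its support. For $f\in W^{1,2}_{\rm loc}(O)\cap L^2(\rho)$, we have $\Var_\rho(f)\le t^{-1}\int|\nabla f|^2\,d\rho$.
\item Let $\rho$ be $1$-log-concave, and let $\rho'=r\rho$ be a probability measure with finite second moment and $r\in W^{1,1}_{\rm loc}(O)$. Then $\sW^2(\rho',\rho)\le\int|\nabla r/r|^2\,d\rho'$.
\end{enumerate}
\end{prop}

Write $K=\bigcup_nG_n$ with increasing finite-dimensional subspaces $G_n$. For each $n$, choose a closed complement $E_n$ of $G_n$ in $E$ and decompose
\[
x=x'+\xi,\qquad x'\in E_n,\quad\xi\in G_n .
\]
We omit $n$ from this notation. The $\sigma$-field $\fB_n=\sigma(x')$ consists of the $G_n$-invariant Borel sets. Hence the $\fB_n$ decrease, and $K$-ergodicity means that $\bigcap_n\fB_n$ is trivial. The measure $\nu$ is $K$-admissible if, for every $n$,
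\[
\nu(dx)=\nu_n(dx')\,p_n(x',\xi)\,d\xi
\]
with probability densities $p_n(x',\cdot)$ on $G_n$. It is $K$-log-concave if these can be chosen log-concave.

\begin{prop}\label{prop:sections}
Let $\nu$ be log-concave and $K$-admissible. Then $\nu$ is $K$-log-concave, and any linearly independent $l_1,\dots,l_m\in E^*$ have a joint log-concave density.
\end{prop}
\begin{proof}
Take a sequence in $E_n^*$ that separates points. The conditional law of $\xi$ given the first $k$ of these functionals of $x'$ is a.s.\ log-concave. By martingale convergence, it converges weakly a.s.\ to the conditional law given $x'$. This proves the first claim. If $l\in E^*$ is $\nu$-a.e.\ constant, admissibility forces $l$ to vanish on $K$, so $l=0$. This proves the second claim.
\end{proof}

\begin{defn}
Let $\nu$ be $K$-log-concave, and let $O_n(x')$ be the interior of the support of $p_n(x',\cdot)$. A function $f\in L^2(\nu)$ belongs to $W^{1,2}(\nu)$ if there exists $Df\in L^2(\nu;H)$ with the following property. For every $n$ and $\nu_n$-a.e.\ $x'$, the function $f(x'+\cdot)$ belongs to $W^{1,2}_{\rm loc}(O_n(x'))$, and its gradient is the orthogonal projection of $Df(x'+\cdot)$ onto $G_n$. We set $\cE(f)=\int|Df|^2\,d\nu$.
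\end{defn}

The density $p_n(x',\cdot)$ is bounded away from zero on compact subsets of $O_n(x')$. Therefore $W^{1,2}(\nu)$ is a Hilbert space for the norm $(\|f\|^2+\cE(f))^{1/2}$, where $\|\cdot\|$ denotes an $L^2$-norm. It contains $\FCb$, whose closure we denote by $\Wmin$. By the characterization of Sobolev functions through absolute continuity on lines, the definition agrees with that of \cite{Hi11} in the setting of Theorem~\ref{th:before}. Enlarging $K$ can only make the space smaller, so our positive results also apply to sets of directions of uncountable dimension.

We fix an orthonormal basis $\{\ell_j\}\subset E^*$ of $H$ by applying the Gram--Schmidt procedure to a weak$^*$ dense sequence in the unit ball of $E^*$. Every $l\in E^*$ is then the pointwise limit of a bounded sequence in the span of $\{\ell_j\}$. This sequence also converges in $H$, because the embedding $H\subset E$ is compact. Thus the cylindrical functions built from $\{\ell_j\}$ are dense in $\Wmin$. We write $\partial_jf=\la Df,\ell_j\ra$.

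Next we describe the observation. Let $(x,g)$ be the coordinates on $E\times E$, equipped with $\Pb=\nu\otimes\mu$. For a given $t>0$, put
\[
Y=\sqrt t\,x+g,\qquad \cY=\sigma(Y),\qquad \cY_n=\sigma(Y,x'),\qquad \cY_\infty=\bigcap_n\cY_n .
\]
Let $\nu^y$ be the conditional law of $x$ given $Y=y$.

\begin{lem}\label{lem:Z}
$(\mathrm Z_t)$ holds if and only if $\cY_\infty=\cY$ up to $\Pb$-null sets.
\end{lem}
\begin{proof}
Let $A$ belong to a countable algebra generating the Borel sets of $E$. Let $\phi_n^A(x',Y)$ be a Borel version of $\Pb(x\in A\mid\cY_n)$. For a.e.\ $y$, the function $\phi_n^A(\cdot,y)$ is a version of $\nu^y(A\mid\fB_n)$, as one checks on a countable algebra generating $\fB_n$. Apply the reverse martingale theorem under $\Pb$ and under $\nu^y$. It shows that each of the two statements is equivalent to the a.s.\ convergence $\phi_n^A(x',Y)\to\nu^Y(A)$ for all such $A$.
\end{proof}

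\begin{lem}\label{lem:bayes}
Let $\nu$ be $K$-admissible. Put $\zeta=\sum_i\la e_i,g\ra e_i$, where $\{e_i\}$ is an orthonormal basis of $G_n$. Then $\eta=\sqrt t\,\xi+\zeta$ is $\cY_n$-measurable up to null sets, and the conditional density of $\xi$ given $\cY_n$ is proportional to
\begin{equation}\label{eq:bayes}
u\longmapsto p_n(x',u)\exp\bigl(-|\eta-\sqrt t\,u|^2/2\bigr).
\end{equation}
\end{lem}
\begin{proof}
Given $x'$ and $\xi$, the variable $Y-\sqrt t\,x'=\sqrt t\,\xi+g$ has density $\exp(\sqrt t\la\xi,\cdot\ra-t|\xi|^2/2)$ with respect to $\mu$, by the Cameron--Martin theorem. Moreover, $\eta=\sum_i\la e_i,Y-\sqrt t\,x'\ra e_i$. The claim now follows from Bayes' formula.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
We first prove sufficiency. In the next two lemmas, $\nu$ is only assumed to be $K$-log-concave.

\begin{lem}\label{lem:smooth}
For $f\in L^2(\nu)$, let $T_tf=\Ex\bigl[\Ex[f(x)\mid\cY]\bigm|x\bigr]$. Then $T_tf\in\Wmin$ and
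\begin{equation}\label{eq:smooth}
\cE(T_tf)+t\|T_tf-f\|^2\le t\,\Ex\Var(f(x)\mid\cY).
\end{equation}
\end{lem}
\begin{proof}
For $F\in\FCb$, put $SF(x)=\int F(\sqrt t\,x+g)\,\mu(dg)$. Then $SF\in\FCb$, and Gaussian integration by parts gives
\[
\partial_jSF(x)=\sqrt t\int F(\sqrt t\,x+g)\,\ell_j(g)\,\mu(dg).
\]
The functions $1,\ell_1,\ell_2,\dots$ are orthonormal in $L^2(\mu)$. Apply Bessel's inequality to $F(\sqrt t\,x+\cdot)-f(x)$ and integrate in $x$. We obtain
\[
\cE(SF)+t\|SF-f\|^2\le t\,\Ex\bigl[(F(Y)-f(x))^2\bigr].
\]
The case $f=0$ shows that $S$ extends to a bounded operator from $L^2$ of the law of $Y$ into $\Wmin$. The inequality then holds for all $F$ in this $L^2$-space. Choose $F(Y)=\Ex[f(x)\mid\cY]$.
\end{proof}

\begin{lem}\label{lem:upper}
For $f\in W^{1,2}(\nu)$, we have $t\,\Ex\Var(f(x)\mid\cY_\infty)\le\cE(f)$.
\end{lem}
\begin{proof}
The density \eqref{eq:bayes} is $t$-log-concave, and the interior of its support is $O_n(x')$. By Proposition~\ref{prop:finite}~(ii),
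\[
t\Var(f(x)\mid\cY_n)\le\Ex\bigl[|Df(x)|^2\bigm|\cY_n\bigr]\quad\text{a.s.}
\]
Take expectations and let $n\to\infty$, using the reverse martingale theorem in $L^2$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)}]
Let $f\in W^{1,2}(\nu)$. Whenever $(\mathrm Z_t)$ holds, Lemmas~\ref{lem:Z} and \ref{lem:upper} bound the right-hand side of \eqref{eq:smooth} by $\cE(f)$. Hence, along a sequence $t\to\infty$, the functions $T_tf$ are bounded in $\Wmin$ and converge to $f$ in $L^2(\nu)$. By weak compactness, $f\in\Wmin$.
\end{proof}

The implication (b)$\Rightarrow$(c) is trivial, so it remains to prove (a)$\Rightarrow$(b). Let $\nu$ be log-concave and $K$-admissible, and fix $t>0$. The measures $\nu^y$ may be singular to $\nu$, so an invariant function for $\nu^y$ does not directly give an element of $W^{1,2}(\nu)$. We will use its Hermite coefficients in the variable $g$.

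Let $\mathsf H_\alpha$ be the normalized Hermite polynomials in $\ell_1(g),\ell_2(g),\dots$. They form an orthonormal basis of $L^2(\mu)$. Let $\mathcal A$ be the linear span of the functions $a(x)\mathsf H_\alpha(g)$ with $a\in\Wmin$. For $F\in\mathcal A$, define
\[
\mathcal DF=D_xF-\sqrt t\,D_gF ,
\]
which is the gradient in $x$ with $Y$ held fixed.

\begin{lem}\label{lem:poincare}
For $F\in\mathcal A$, we have $t\,\Ex\Var(F\mid\cY)\le\Ex|\mathcal DF|^2$.
\end{lem}
\begin{proof}
By approximation, we may assume that $F=\varphi(u,v)$, where $u=(\ell_j(x))_{j\le m}$, $v=(\ell_j(g))_{j\le m}$, and $\varphi$ is of class $C^1$. The vector $w=\sqrt t\,u+v$ is $\cY$-measurable. By Proposition~\ref{prop:sections}, the conditional density of $u$ given $w$ is $t$-log-concave. Applying Proposition~\ref{prop:finite}~(ii) to $u\mapsto\varphi(u,w-\sqrt t\,u)$, we get $t\,\Ex\Var(F\mid w)\le\Ex|\mathcal DF|^2$. Finally, $\Ex\Var(F\mid\cY)\le\Ex\Var(F\mid w)$.
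\end{proof}

Let $\delta_j$ denote the $j$th unit multi-index.

\begin{lem}\label{lem:coeff}
Let $\Phi$ be bounded and $\cY_\infty$-measurable, and put $a_\alpha(x)=\int\Phi(x,g)\mathsf H_\alpha(g)\,\mu(dg)$. Then $a_\alpha\in W^{1,2}(\nu)$ and
\begin{equation}\label{eq:coeff}
\partial_ja_\alpha=\sqrt{t(\alpha_j+1)}\;a_{\alpha+\delta_j}\qquad(j\ge1).
\end{equation}
\end{lem}
\begin{proof}
For each $n$, $\Phi$ is a function of $x'$ and $\sqrt t\,x+g$. Hence $\Phi(x+h,g)=\Phi(x,g+\sqrt t\,h)$ for all $h\in K$. By the Cameron--Martin theorem,
\[
a_\alpha(x+h)=\int\Phi(x,g)\,\mathsf H_\alpha(g-\sqrt t\,h)\,e^{\sqrt t\la h,g\ra-t|h|^2/2}\,\mu(dg).
\]
Thus $a_\alpha$ is smooth on every coset of $G_n$. Its derivative at $x$ in the direction $h\in K$ is
\[
\sqrt t\int\Phi(x,g)\bigl(\la h,g\ra\mathsf H_\alpha(g)-\la D\mathsf H_\alpha(g),h\ra\bigr)\,\mu(dg).
\]
This expression is a linear functional of $h\in H$ whose norm is bounded uniformly in $x$. It therefore defines $Da_\alpha\in L^2(\nu;H)$. For $h=\ell_j$, the factor in parentheses equals $\sqrt{\alpha_j+1}\,\mathsf H_{\alpha+\delta_j}$.
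\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}]
Let $\Phi$ be as in Lemma~\ref{lem:coeff}. By (a), all $a_\alpha$ belong to $\Wmin$. For $0<r<1$, put
\[
\Phi_r=\sum_\alpha r^{|\alpha|}a_\alpha(x)\mathsf H_\alpha(g).
\]
By \eqref{eq:coeff},
\[
\sum_\alpha r^{2|\alpha|}\cE(a_\alpha)=t\sum_{\alpha\ne0}|\alpha|\,r^{2|\alpha|-2}\|a_\alpha\|^2<\infty .
\]
Hence the series converges in $L^2(\Pb)$ together with its gradients $D_x$ and $D_g$, and Lemma~\ref{lem:poincare} extends to $\Phi_r$. Since $\partial_j\mathsf H_{\alpha+\delta_j}=\sqrt{\alpha_j+1}\,\mathsf H_\alpha$, the $j$th component of $\mathcal D\Phi_r$ is
\[
\sqrt t\,(1-r)\sum_\alpha r^{|\alpha|}\sqrt{\alpha_j+1}\;a_{\alpha+\delta_j}(x)\,\mathsf H_\alpha(g).
\]
Using $kr^{2k-2}\le(1-r)^{-1}$ for $k\ge1$, we obtain
\[
\Ex\Var(\Phi_r\mid\cY)\le(1-r)^2\sum_{\alpha\ne0}|\alpha|\,r^{2|\alpha|-2}\|a_\alpha\|^2\le(1-r)\,\Ex[\Phi^2].
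\]
As $r\uparrow1$, $\Phi_r$ converges to $\Phi$ in $L^2(\Pb)$. Therefore $\Phi=\Ex[\Phi\mid\cY]$ a.s., and $(\mathrm Z_t)$ follows from Lemma~\ref{lem:Z}. Theorem~\ref{th:main} is proved.
\end{proof}

\begin{rem}
Lemmas~\ref{lem:smooth} and \ref{lem:poincare} also describe the minimal domain of every $K$-admissible log-concave measure, whether or not \eqref{eq:property} holds. It consists of the $f\in L^2(\nu)$ for which $t\,\Ex\Var(f(x)\mid\sqrt t\,x+g)$ is bounded in $t$, and this quantity tends to $\cE(f)$ as $t\to\infty$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i): By the Cameron--Martin theorem, the law of $(x,Y)$ is equivalent to $\nu\otimes\mu$. Hence $\nu^y$ is equivalent to $\nu$ for a.e.\ $y$, and $(\mathrm Z_t)$ says that $\nu$ is $K$-ergodic.

(ii): Admissibility means that $K\subset H_\nu$. The pair $(x,Y)$ is Gaussian, with Cameron--Martin space $\{(h,\sqrt t\,h+k)\mid h\in H_\nu,\ k\in H\}$. Thus $\nu^y$ is a translate of the centered Gaussian measure whose Cameron--Martin space is $H\cap H_\nu$, with squared norm $|h|_{H_\nu}^2+t|h|^2$. If $K$ is dense in this space, the measure is $K$-ergodic by \cite[Corollary~2.5.4]{Bo98}. Otherwise, the Wiener integral of a nonzero vector orthogonal to $K$ has a $K$-invariant version, and it is not a.e.\ constant.

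(iii): By Theorem~\ref{th:main} and Lemma~\ref{lem:Z}, for every $t$, each set in $\cY_\infty$ differs from a set in $\cY$ by a $\nu\otimes\mu$-null set. Such a null set is also $\nu'\otimes\mu$-null. Hence $(\mathrm Z_t)$ holds for $\nu'$, and the last assertion of Theorem~\ref{th:main} applies. Finally, restricting $\nu$ to an $H$-convex set multiplies each $p_n(x',\cdot)$ by the indicator of a convex set, so it preserves $K$-log-concavity.
\end{proof}

\section{Proof of Theorem~\ref{th:lattice}}
Let $E$ be either the Hilbert space $\{x\in\R^{\Z^d}\mid\sum_ie^{-|i|}x_i^2<\infty\}$ or its quotient by the constant fields. Log-concave laws have finite second moments. Hence every translation-invariant log-concave field, or field modulo constants, is carried by the corresponding space. Let $\mu$ be the law in $E$ of a family $(g_i)$ of independent standard normal variables. Then $H=\ell^2(\Z^d)$, and $g_i=\la e_i,g\ra$ for the standard basis $\{e_i\}$.

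We index the subspaces $G_n$ by the boxes $\Lambda=[-n,n]^d\cap\Z^d$, and write $G_\Lambda=\operatorname{span}\{e_i\mid i\in\Lambda\}$ and $\cY_\Lambda=\cY_n$. In the quotient case, restrictions of $x$ and $Y$ to a subset of $\Z^d$ are understood modulo constants. The variables $g_i$ are well defined in both cases, since the law of large numbers recovers them from their differences. For the same reason, $g_j$ is $\cY_\Lambda$-measurable up to null sets when $j\notin\Lambda$.

Hypothesis (i) means that there is $b_0\in L^2(\nu)$ such that
\[
\int\la Df,e_0\ra\,d\nu=-\int fb_0\,d\nu\qquad(f\in\FCb).
\]
Let $b_i$ be the translates of $b_0$. Under this hypothesis, $\nu$ is $K$-admissible, and the conditional densities $p$ on the cosets of $G_\Lambda$ belong to $W^{1,1}(G_\Lambda)$, with derivative $b_ip$ in the direction $e_i$ \cite[Chapter~3]{Bo10}.

The Markov property in (ii) means the following. There is $R\ge1$ such that, with $\partial\Lambda$ the set of sites outside $\Lambda$ at $\ell^\infty$-distance at most $R$ from it, the conditional law of $x_{\Lambda\cup\partial\Lambda}$ given $x_{\Lambda^c}$ depends only on $x_{\partial\Lambda}$.

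Fix $t>0$. Let $\rho_\Lambda$ and $\rho_\Lambda^+$ be the conditional laws of $g_\Lambda\in\R^\Lambda$ given $\cY$ and given $\cY_\Lambda$, respectively. By Lemma~\ref{lem:bayes}, $\rho_\Lambda^+$ has a density. It is proportional to $e^{-|g_\Lambda|^2/2}$ times the conditional density of $\nu$, evaluated at $x=(Y-g)/\sqrt t$. We will show that the two laws are close on average over the sites.

\begin{lem}\label{lem:strong}
Almost surely, $\rho_\Lambda$ has a $1$-log-concave density.
\end{lem}
\begin{proof}
Let $\Lambda'\supset\Lambda$ be a box. By Proposition~\ref{prop:sections}, $x_{\Lambda'}$ has a log-concave density $q$. The conditional density of $g_{\Lambda'}$ given $Y_{\Lambda'}$ is proportional to
\[
u\longmapsto e^{-|u|^2/2}\,q\bigl((Y_{\Lambda'}-u)/\sqrt t\bigr),
\]
so it is $1$-log-concave, and so is its marginal on $\R^\Lambda$. As $\Lambda'\uparrow\Z^d$, these marginals converge weakly a.s.\ to $\rho_\Lambda$. The limit has a density, being a mixture of the laws $\rho_\Lambda^+$. Now apply Proposition~\ref{prop:finite}~(i).
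\end{proof}

The next lemma bounds the effect of conditioning on $k$ coordinates. The bound does not depend on the number of remaining coordinates or on the smoothness of the density.

\begin{lem}\label{lem:slice}
Let $(U,Z)\in\R^m\times\R^k$ have a $1$-log-concave density. Let $\rho$ be the law of $U$, and let $\rho^z$ be its conditional law given $Z=z$. Then $\Ex\,\sW^2(\rho^Z,\rho)\le8k$.
\end{lem}
\begin{proof}
Let $e^{-V}$ be the joint density and $e^{-\psi}$ the density of $Z$. Write $\mathsf h$ for differential entropy. By the Gibbs variational principle,
\[
\psi(z)\le\Ex\,V(U',z)-\mathsf h(U')
\]
for random vectors $U'$ with a density and finite second moment, with equality when $U'$ has law $\rho^z$.

Take $z_0,z_1$ with $\psi(z_0),\psi(z_1)<\infty$, and let $(U_0,U_1)$ be an optimal coupling of $\rho^{z_0}$ and $\rho^{z_1}$. By McCann's displacement convexity theorem \cite{Mc97},
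\[
\mathsf h\bigl((U_0+U_1)/2\bigr)\ge\bigl(\mathsf h(U_0)+\mathsf h(U_1)\bigr)/2 .
\]
We use $U'=(U_0+U_1)/2$ and $z=(z_0+z_1)/2$ in the variational principle. The uniform convexity of $V$ gives
\[
\inf\psi\le\psi\Bigl(\frac{z_0+z_1}2\Bigr)\le\frac{\psi(z_0)+\psi(z_1)}2-\frac18\,\sW^2(\rho^{z_0},\rho^{z_1}).
\]
Now substitute independent copies $Z,Z'$ for $z_0,z_1$. Every log-concave density $e^{-\psi}$ on $\R^k$ satisfies $\Ex\,\psi(Z)\le k+\inf\psi$ \cite{BM11}. Hence $\Ex\,\sW^2(\rho^Z,\rho^{Z'})\le8k$. The claim follows because $\sW^2$ is convex in its second argument and $\rho=\Ex\,\rho^{Z'}$.
\end{proof}

\begin{lem}\label{lem:key}
Under either hypothesis of Theorem~\ref{th:lattice}, $\Ex\,\sW^2(\rho_\Lambda^+,\rho_\Lambda)=o(|\Lambda|)$ as $\Lambda\uparrow\Z^d$.
\end{lem}
\begin{proof}
Assume (ii). By the Markov property, the density of $\rho_\Lambda^+$ is determined by $Y$ and $g_{\partial\Lambda}$. Since these are $\cY_\Lambda$-measurable, $\rho_\Lambda^+$ is the conditional law of $g_\Lambda$ given $(Y,g_{\partial\Lambda})$. By Lemma~\ref{lem:strong} for the box $\Lambda\cup\partial\Lambda$, we can apply Lemma~\ref{lem:slice} to $(g_\Lambda,g_{\partial\Lambda})$ conditionally on $Y$. Therefore
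\[
\Ex\,\sW^2(\rho_\Lambda^+,\rho_\Lambda)\le8|\partial\Lambda|=o(|\Lambda|).
\]

Assume (i). The density of $\rho_\Lambda^+$ belongs to $W^{1,1}(\R^\Lambda)$, and its logarithmic derivative in the direction $e_i$ is $-g_i-b_i(x)/\sqrt t$. Averaging conditionally on $\cY$, we see that the corresponding logarithmic derivative of $\rho_\Lambda$ is $-g_i-\Ex[b_i(x)\mid Y,g_\Lambda]/\sqrt t$. Almost surely, $\rho_\Lambda^+\ll\rho_\Lambda$. Also, the density of $\rho_\Lambda$ is positive and locally Lipschitz in the interior of its support, so the ratio of the two densities is in $W^{1,1}_{\rm loc}$ there. Proposition~\ref{prop:finite}~(iii) and Lemma~\ref{lem:strong} give
\[
t\,\Ex\,\sW^2(\rho_\Lambda^+,\rho_\Lambda)\le\sum_{i\in\Lambda}\bigl\|b_i-\Ex[b_i\mid Y,g_\Lambda]\bigr\|^2\le\sum_{i\in\Lambda}\bigl\|b_i-\Ex[b_i\mid x_\Lambda]\bigr\|^2 .
\]
The second inequality holds because $x_\Lambda$ is a function of $(Y,g_\Lambda)$. Each term of the last sum is at most $\|b_0\|^2$. By translation invariance and martingale convergence, it tends to zero as the distance from $i$ to $\Lambda^c$ tends to infinity. Hence the sum is $o(|\Lambda|)$.
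\end{proof}

We now complete the proof. Let $B\subset\Z^d$ be finite, let $\varphi$ be a bounded $1$-Lipschitz function of $g_B$, and let $\varphi_i$ be its translate depending on $g_{i+B}$. Translations preserve $\Pb$, $\cY$, and $\cY_\infty$. Therefore
\[
\delta=\bigl\|\Ex[\varphi_i\mid\cY_\infty]-\Ex[\varphi_i\mid\cY]\bigr\|^2
\]
does not depend on $i$. Put $I=\{i\mid i+B\subset\Lambda\}$. Since $\cY\subset\cY_\infty\subset\cY_\Lambda$, we have
\[
|I|\,\delta\le\Ex\sum_{i\in I}\Bigl(\int\varphi_i\,d\rho_\Lambda^+-\int\varphi_i\,d\rho_\Lambda\Bigr)^2\le|B|\;\Ex\,\sW^2(\rho_\Lambda^+,\rho_\Lambda).
\]
For the last inequality, use an optimal coupling and note that each site lies in at most $|B|$ of the sets $i+B$. Since $|I|/|\Lambda|\to1$, Lemma~\ref{lem:key} gives $\delta=0$.

The products of such functions $\varphi$ with bounded functions of $Y$ span a dense subspace of $L^2(\Pb)$, because $x=(Y-g)/\sqrt t$. Hence $\cY_\infty=\cY$ up to null sets. As $t$ was arbitrary, Theorem~\ref{th:lattice} follows from Lemma~\ref{lem:Z} and Theorem~\ref{th:main}. \qed

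\section{Proof of Theorem~\ref{th:strong}}
We return to the setting of Section~2, with $\nu$ log-concave and $K$-admissible. Let $L$ and $P_t=e^{tL}$ be the generator and the semigroup of $(\cE,\Wmin)$, so that $\cE(u)=-\int uLu\,d\nu$ for $u\in\Dom(L)$. When \eqref{eq:property} holds, $L$ is also the generator of the canonical form.

\begin{defn}\label{def:solution}
A \emph{stationary solution} of \eqref{eq:sde} is a pair $(X,W)$ on a filtered probability space with the following properties. The process $W$ is a cylindrical Brownian motion on $H$ for the filtration. The process $X$ is continuous, adapted, and $E$-valued, and $X_t$ has law $\nu$ for every $t$. For all $u\in\Dom(L)$ and $t\ge0$,
\begin{equation}\label{eq:ito}
u(X_t)=u(X_0)+\int_0^tLu(X_s)\,ds+\sqrt2\int_0^t\la Du(X_s),dW_s\ra\quad\text{a.s.}
\end{equation}
\end{defn}

Such a pair exists by the theory of Dirichlet forms \cite{AR91,RS95}. The form $(\cE,\Wmin)$ is quasi-regular, local, and conservative, and we take for $X$ its diffusion started from $\nu$. In the Fukushima decomposition, the martingale parts of $\ell_j(X)$ are $\sqrt2$ times independent Brownian motions, which define $W$. By the chain rule and density, the martingale part of $u(X)$ is $\sqrt2\int\la Du(X),dW\ra$ for all $u\in\Wmin$. This gives \eqref{eq:ito}.

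We need a Bochner inequality for $L$. Estimates of this type are known for weighted Gaussian measures \cite{DL15}.

\begin{lem}\label{lem:bochner}
If $u\in\Dom(L)$, then $\partial_ju\in\Wmin$ for all $j$, and $\sum_j\cE(\partial_ju)\le\|Lu\|^2$.
\end{lem}
\begin{proof}
Put $f=(1-L)u$ and $\eta_n=(\ell_j(x+g/n))_{j\le n}$. The law of $\eta_n$ has a smooth positive density $e^{-V_n}$ with $V_n$ convex. The operator $L_n=\Delta-\nabla V_n\cdot\nabla$ is essentially self-adjoint on $C_c^\infty(\R^n)$ in $L^2(e^{-V_n})$. By Bochner's identity, $\|\nabla^2w\|\le\|L_nw\|$ on its domain, with the Hilbert--Schmidt norm on matrices. Define
\[
f_n(\eta_n)=\Ex[f(x)\mid\eta_n],\qquad u_n=(1-L_n)^{-1}f_n,\qquad v_n(x)=\Ex[u_n(\eta_n)\mid x].
\]
The last operation is a convolution, so it commutes with derivatives. Approximating $u_n$ by functions in $C_c^\infty(\R^n)$ and using Jensen's inequality, we find that $v_n$ and $\partial_jv_n$ belong to $\Wmin$, and that
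\begin{equation}\label{eq:jensen}
\|v_n\|\le\|u_n\|,\qquad \cE(v_n)\le\|\nabla u_n\|^2,\qquad \sum_j\cE(\partial_jv_n)\le\|L_nu_n\|^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
\|u_n\|^2+\|\nabla u_n\|^2=\int fv_n\,d\nu\le\|f\|^2 .
\end{equation}
For $\varphi\in C_b^1(\R^m)$ and $n\ge m$, we have
\[
\Ex\bigl[(u_n\varphi+\nabla u_n\cdot\nabla\varphi)(\eta_n)\bigr]=\Ex[f(x)\varphi(\eta_n)].
\]
As $n\to\infty$, the variables $\varphi(\eta_n)$ and $\nabla\varphi(\eta_n)$ converge in $L^2(\Pb)$ to their values at $(\ell_j(x))_{j\le m}$. It follows that every weak limit point $v$ of $\{v_n\}$ in $\Wmin$ solves $(1-L)v=f$. Thus $v_n\to u$ weakly.

Consequently, the left-hand side of \eqref{eq:energy} tends to $\|u\|^2+\cE(u)$. Since $\liminf\|\nabla u_n\|^2\ge\cE(u)$ by \eqref{eq:jensen}, we get $\limsup\|u_n\|\le\|u\|$. Therefore
\[
\limsup_n\|L_nu_n\|^2\le\limsup_n\Bigl(\|u_n\|^2-2\int fv_n\,d\nu+\|f\|^2\Bigr)\le\|u-f\|^2=\|Lu\|^2 .
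\]
The lemma follows from the last inequality in \eqref{eq:jensen} and weak lower semicontinuity.
\end{proof}

Let $(X,W)$ be any stationary solution. For $f\in L^2(\nu)$, we have
\begin{equation}\label{eq:rep}
f(X_t)=P_tf(X_0)+\sqrt2\int_0^t\la DP_{t-s}f(X_s),dW_s\ra .
\end{equation}
For $f\in\Dom(L)$, this follows by applying \eqref{eq:ito} to $P_{t-s_{i+1}}f$ on each interval $[s_i,s_{i+1}]$ of a partition and letting the mesh tend to zero. Here one uses that $s\mapsto\phi(X_s)$ is continuous in $L^2$ for $\phi\in L^2(\nu)$. The general case follows from the identity $2\int_0^t\cE(P_sf)\,ds=\|f\|^2-\|P_tf\|^2$.

Apply \eqref{eq:rep} to each component of its own integrand, and repeat. After $k$ steps we obtain
\[
f(X_t)=J_k+R_k .
\]
Here $J_k$ is a sum of iterated integrals against $W|_{[0,t]}$ of orders less than $k$. Their kernels are functions of $X_0$ determined by $f$, $t$, and $\nu$ alone. By It\^o's isometry and stationarity, the remainder satisfies
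\begin{equation}\label{eq:remainder}
\Ex[R_k^2]=2^k\int_{\substack{s_1,\dots,s_k>0\\ s_1+\dots+s_k<t}}\|DP_{s_k}\cdots DP_{s_1}f\|^2\,ds_1\cdots ds_k .
\end{equation}
The operators act componentwise, and the norm is that of $L^2(\nu;H^{\otimes k})$.

\begin{lem}\label{lem:remainder}
If $f\in\Wmin$, then $\sum_{k\ge1}\Ex[R_k^2]\le2e^t\cE(f)$.
\end{lem}
\begin{proof}
For a nonnegative lower semicontinuous quadratic form $q$ on $\Wmin$, define
\[
(Aq)(f)=2\int_0^\infty e^{-s}\sum_jq(\partial_jP_sf)\,ds .
\]
This makes sense by Lemma~\ref{lem:bochner}. The map $A$ is additive and order preserving. Put $q_0(f)=\|f\|^2$ and $q_k=A^kq_0$. Then \eqref{eq:remainder} gives $\Ex[R_k^2]\le e^tq_k(f)$.

Since $\frac d{ds}\cE(P_sf)=-2\|LP_sf\|^2$, Lemma~\ref{lem:bochner} and integration by parts give
\[
(A\cE)(f)\le2\int_0^\infty e^{-s}\|LP_sf\|^2\,ds=\cE(f)-\int_0^\infty e^{-s}\cE(P_sf)\,ds=\cE(f)-\tfrac12q_1(f).
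\]
Applying $A^{k-1}$ to $\frac12q_1+A\cE\le\cE$, we obtain $\frac12q_k+A^k\cE\le A^{k-1}\cE$. Summation over $k$ yields $\sum_{k\ge1}q_k\le2\cE$.
\end{proof}

Thus, for $f\in\FCb$, the variable $f(X_t)$ is the $L^2$-limit of the functionals $J_k$ of $(X_0,W|_{[0,t]})$. The initial value $X_0$ is independent of $W$, so the law of this pair is the same for all stationary solutions. Hence the limit is given by one measurable function for all solutions. Taking $f=\arctan\ell_j$, $j\ge1$, which separate the points of $E$, we obtain the map $\Xi_t$. Since paths are continuous, two solutions with the same $X_0$ and $W$ are indistinguishable. This proves Theorem~\ref{th:strong}. \qed

\section{Concluding remarks}
\begin{enumerate}
\item \emph{Markov uniqueness.} Suppose that $K$ is the span of $\{\ell_j\}$ and that $\nu$ has square integrable logarithmic derivatives along $K$. Then $L$ is defined on the $C_b^\infty$ cylindrical functions built from $K$. By the maximality theorem of \cite{AKR90} (see also \cite[Chapter~3]{Eb}), \eqref{eq:property} says that this operator has only one self-adjoint extension generating a sub-Markovian semigroup. Thus Theorem~\ref{th:main} characterizes Markov uniqueness for log-concave measures. Likewise, Theorem~\ref{th:lattice}~(i) gives Markov uniqueness on local test functions for every translation-invariant log-concave field with finite Fisher information.

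\item \emph{Failure of the zero--one law.} Let $\nu$ be the law of Brownian motion in $H=L^2(0,1)$, and let $K\subset C_c^\infty(0,1)$. The endpoint $x(1)$ is $K$-invariant and not constant, so \eqref{eq:property} fails. This is the mechanism behind the examples of \cite{Eb}. By Corollary~\ref{cor:main}~(i), every counterexample carried by $H$ has such an invariant function.

\item \emph{Random surfaces and the log-gas.} Theorem~\ref{th:lattice}~(ii) applies to every translation-invariant log-concave Gibbs measure for an energy $\sum_{i\sim j}V(x_i-x_j)$, where $V\colon\R\to\R\cup\{+\infty\}$ is convex. This includes uniformly random Lipschitz surfaces. Log-concavity holds, for example, for Gibbs measures that are limits of the finite-volume measures on tori.

For an example with infinite range, let $\beta>1$ and take the circular $\beta$-ensemble of $N$ points on $\R/N\Z$. Lift it to an increasing sequence with $x_{i+N}=x_i+N$, taken modulo constants. Its law is log-concave and invariant under the shift of the index, and the mean gap is $1$. Hence limit points $\nu$ exist as $N\to\infty$, and they have the first two properties. For finite $N$, the logarithmic derivatives are $b_i=\frac{\beta\pi}N\sum_{j\ne i}c_{ij}$, where $c_{ij}=\cot(\pi(x_i-x_j)/N)$ and the indices run over one period. Integration by parts gives
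\[
J:=\Ex[b_0^2]=\beta(\pi/N)^2\,\Ex\sum_{j\ne0}(1+c_{0j}^2).
\]
The classical identity $\sum_i(\sum_{j\ne i}c_{ij})^2=\sum_{i\ne j}(1+c_{ij}^2)-N(N^2-1)/3$ then gives $(\beta-1)J\le\beta^2\pi^2/3$. The bound $|\Ex\la Df,e_0\ra|\le J^{1/2}\|f\|$ for local $f$ passes to the limit. Hence $\nu$ satisfies hypothesis (i), and Theorems~\ref{th:lattice} and \ref{th:strong} apply to the gap dynamics of the infinite Dyson model for every $\beta>1$.

\item \emph{The reflecting Ornstein--Uhlenbeck process.} Let $U$ be any $H$-convex set with $\mu(U)>0$, and let $\nu$ be the normalized restriction of $\mu$ to $U$. This measure is $K$-log-concave and $K$-ergodic. It is therefore log-concave, being a weak limit of its conditional measures on cosets of $G_n$. Thus there is only one reflecting Ornstein--Uhlenbeck process on $U$ in the sense of \cite[Section~4]{Hi11}, and it is a function of its initial point and its driving Brownian motion. The Skorohod representation of \cite{FH01} requires $U$ to have finite perimeter, which may fail for convex sets \cite{CLMN12}. No such assumption is needed here.

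\item \emph{Scope.} The proof of (c)$\Rightarrow$(a) also works if there is a constant $\kappa$ such that all the functions $e^{-\kappa|\xi|^2/2}p_n(x',\xi)$ are log-concave in $\xi$. One only has to replace $t$ by $t-\kappa$ in Lemma~\ref{lem:upper}. We do not know whether $(\mathrm Z_t)$ for a single $t$ implies \eqref{eq:property}, or whether Theorem~\ref{th:lattice} holds under $K$-admissibility alone.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AKR95} S. Albeverio, Yu. G. Kondratiev, and M. R\"ockner, Dirichlet operators via stochastic analysis, J. Funct. Anal. \textbf{128} (1995), 102--138.
\bibitem{AKR97} S. Albeverio, Yu. G. Kondratiev, and M. R\"ockner, Ergodicity of $L^2$-semigroups and extremality of Gibbs states, J. Funct. Anal. \textbf{144} (1997), 394--423.
\bibitem{AKR90} S. Albeverio, S. Kusuoka, and M. R\"ockner, On partial integration in infinite-dimensional space and applications to Dirichlet forms, J. London Math. Soc. (2) \textbf{42} (1990), 122--136.
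\bibitem{AR91} S. Albeverio and M. R\"ockner, Stochastic differential equations in infinite dimensions: solutions via Dirichlet forms, Probab. Theory Related Fields \textbf{89} (1991), 347--386.
\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \textit{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{ASZ09} L. Ambrosio, G. Savar\'e, and L. Zambotti, Existence and stability for Fokker--Planck equations with log-concave reference measure, Probab. Theory Related Fields \textbf{145} (2009), 517--564.
\bibitem{BM11} S. Bobkov and M. Madiman, The entropy per coordinate of a random vector is highly constrained under convexity conditions, IEEE Trans. Inform. Theory \textbf{57} (2011), 4940--4954.
\bibitem{Bo98} V. I. Bogachev, \textit{Gaussian measures}, Amer. Math. Soc., 1998.
\bibitem{Bo10} V. I. Bogachev, \textit{Differentiable measures and the Malliavin calculus}, Amer. Math. Soc., 2010.
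\bibitem{BPS14} V. I. Bogachev, A. Yu. Pilipenko, and A. V. Shaposhnikov, Sobolev functions on infinite-dimensional domains, J. Math. Anal. Appl. \textbf{419} (2014), 1023--1044.
\bibitem{Bor74} C. Borell, Convex measures on locally convex spaces, Ark. Mat. \textbf{12} (1974), 239--252.
\bibitem{BL76} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. \textbf{22} (1976), 366--389.
\bibitem{CLMN12} V. Caselles, A. Lunardi, M. Miranda Jr., and M. Novaga, Perimeter of sublevel sets in infinite dimensional spaces, Adv. Calc. Var. \textbf{5} (2012), 59--76.
\bibitem{Cl26} \textit{Closability of Dirichlet forms and Rademacher's theorem for log-concave measures in Banach spaces}, preprint, 2026. \texttt{arXiv:2612.16454}
\bibitem{DL15} G. Da Prato and A. Lunardi, Maximal Sobolev regularity in Neumann problems for gradient systems in infinite dimensional domains, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 1102--1123.
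\bibitem{Eb} A. Eberle, \textit{Uniqueness and non-uniqueness of semigroups generated by singular diffusion operators}, Lecture Notes in Math. \textbf{1718}, Springer, 1999.
\bibitem{EM22} A. El Alaoui and A. Montanari, An information-theoretic view of stochastic localization, IEEE Trans. Inform. Theory \textbf{68} (2022), 7423--7426.
\bibitem{El13} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, Geom. Funct. Anal. \textbf{23} (2013), 532--569.
\bibitem{EHL21} M. Erbar, M. Huesmann, and T. Lebl\'e, The one-dimensional log-gas free energy has a unique minimizer, Comm. Pure Appl. Math. \textbf{74} (2021), 615--675.
\bibitem{FH01} M. Fukushima and M. Hino, On the space of BV functions and a related stochastic calculus in infinite dimensions, J. Funct. Anal. \textbf{183} (2001), 245--268.
\bibitem{Hi03} M. Hino, On Dirichlet spaces over convex sets in infinite dimensions, Contemp. Math. \textbf{317} (2003), 143--156.
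\bibitem{Hi11} M. Hino, Dirichlet spaces on $H$-convex sets in Wiener space, Bull. Sci. Math. \textbf{135} (2011), 667--683, with erratum.
\bibitem{KOT21} Y. Kawamoto, H. Osada, and H. Tanemura, Uniqueness of Dirichlet forms related to infinite systems of interacting Brownian motions, Potential Anal. \textbf{55} (2021), 639--676.
\bibitem{KP23} B. Klartag and E. Putterman, Spectral monotonicity under Gaussian convolution, Ann. Fac. Sci. Toulouse Math. (6) \textbf{32} (2023), 939--967.
\bibitem{Kr21} N. V. Krylov, On strong solutions of It\^o's equations with $\sigma\in W^1_d$ and $b\in L_d$, Ann. Probab. \textbf{49} (2021), 3142--3167.
\bibitem{LST21} Y. T. Lee, R. Shen, and K. Tian, Structured logconcave sampling with a restricted Gaussian oracle, Proc. Mach. Learn. Res. \textbf{134} (2021), 2993--3050.
\bibitem{LR02} Y. Le Jan and O. Raimond, Integration of Brownian vector fields, Ann. Probab. \textbf{30} (2002), 826--873.
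\bibitem{Mc97} R. J. McCann, A convexity principle for interacting gases, Adv. Math. \textbf{128} (1997), 153--179.
\bibitem{Na26} H. Nagoji, Maximal dissipativity for the Dirichlet operator associated to the dynamical $\Phi^4$ model on the plane, preprint, 2026. \texttt{arXiv:2611.19677}
\bibitem{NP92} D. Nualart and \'E. Pardoux, White noise driven quasilinear SPDEs with reflection, Probab. Theory Related Fields \textbf{93} (1992), 77--89.
\bibitem{OT20} H. Osada and H. Tanemura, Infinite-dimensional stochastic differential equations and tail $\sigma$-fields, Probab. Theory Related Fields \textbf{177} (2020), 1137--1242.
\bibitem{RS95} M. R\"ockner and B. Schmuland, Quasi-regular Dirichlet forms: examples and counterexamples, Canad. J. Math. \textbf{47} (1995), 165--200.
\bibitem{RZ94} M. R\"ockner and T. S. Zhang, Uniqueness of generalized Schr\"odinger operators, Part II, J. Funct. Anal. \textbf{119} (1994), 455--467.
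\bibitem{RZZ12} M. R\"ockner, R.-C. Zhu, and X.-C. Zhu, The stochastic reflection problem on an infinite dimensional convex set and BV functions in a Gelfand triple, Ann. Probab. \textbf{40} (2012), 1759--1794.
\bibitem{VK76} A. Yu. Veretennikov and N. V. Krylov, On explicit formulas for solutions of stochastic equations, Math. USSR-Sb. \textbf{29} (1976), 239--256.
\bibitem{WZZ26} Z. Wang, X. Zhang, and S. Zhao, Extension of Sobolev functions on balls in infinite dimensions, preprint, 2026. \texttt{arXiv:2606.06229}
\end{thebibliography}

\end{document}
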